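\documentclass[reqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\IIm}{\operatorname{Im}}

\begin{document}

\title[Complete Bernstein functions of sectorial operators]
{Complete Bernstein functions of sectorial operators via the Dirichlet-to-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
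For an operator $A$ given by a coercive form, Arendt, ter Elst and Warma showed that
$A^s$ is a Dirichlet-to-Neumann operator and that it extends to an isomorphism between
interpolation spaces. We extend the first statement to all sectorial operators on all
Banach spaces and to all complete Bernstein functions $\psi$, with equality of domains.
We extend the second to all invertible sectorial operators and all unbounded $\psi$ without
constant and linear term. The extension problem is well posed for functions of growth
$O(t^{1/2})$, and no other exponent has this property. In its customary formulation,
with bounded solutions and the limit of $u'(t)$ as normal derivative, the result is
false for every angle of sectoriality larger than $\pi/2$.
\end{abstract}

\maketitle

\section{Introduction}

Caffarelli and Silvestre \cite{CS} realized $(-\Delta)^s$, $0<s<1$, as the
Dirichlet-to-Neumann operator of a degenerate equation on a half-space. Abstract
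versions are due to Stinga and Torrea \cite{ST} and to Gal\'e, Miana and Stinga
\cite{GMS}. Arendt, ter Elst and Warma \cite{AEW} treated an operator $A$ on a Hilbert
space $H$ which comes from a coercive form with domain $V$. They proved that the
Dirichlet and Neumann problems are well posed in an energy space, that the
Dirichlet-to-Neumann operator is an isomorphism from $[H,V]_s$ onto $[H,V']_s$, and
that its part in $H$ is $c_sA^s$, where $c_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$.

The last statement has since been extended in two directions. Meichsner and Seifert
\cite{MS} kept the powers and allowed all densely defined sectorial operators on Banach
spaces. Kwa\'snicki and Mucha \cite{KM} kept the Laplacian on $L^2$ and replaced the
power by a complete Bernstein function $\psi$. Their equation is
\begin{equation}\label{eq}
u''=Au\,m \quad\text{on }(0,\infty),
\end{equation}
where the measure $m$ is the Krein string of $\psi$. Assing and Herman \cite{AH}
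extended this to diffusion operators. Hauer and Lee \cite{HL} covered the case where $-A$
generates a contraction semigroup on a Banach space: for $x\in D(A)$ they find a unique
bounded solution with $u(0)=x$ and identify its normal derivative with $\psi(A)x$.
They also announce a variational version in Hilbert space.

Here we remove the restrictions on the space, the operator and the function at the same
time. Let $A$ be any sectorial operator on a Banach space $X$, of any angle less than
$\pi$, and let $m$ be any string. We show that each $x\in X$ is the boundary value of
exactly one solution $u$ of \eqref{eq} with $\|u(t)\|=O(t^{1/2})$ as $t\to\infty$
(Theorem~\ref{t:dir}). If $A$ is densely defined, then our main result,
Theorem~\ref{t:main}, states that
\[
x\in D(\psi(A))\quad\Longleftrightarrow\quad
\lim_{t\downarrow0}\frac{x-u(t)}{t}\ \text{ exists in }X,
\]
and that the limit is then $\psi(A)x$. The theorem also covers non-dense domains.

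The regularity theory of \cite{AEW} survives as well, although neither a form nor a
geometric assumption on $X$ is available. Let $V=D(A^{1/2})$, or let $V$ be a form domain.
We prove that $u$ has finite energy $\int\|u'\|^2\,dt+\int|u|_V^2\,dm$ precisely when $x$
lies in an explicit real interpolation space between $X$ and $V$, and that $u$ minimizes
the energy up to a factor which does not depend on the string (Theorem~\ref{t:energy}).
If $A$ is invertible and $\psi$ is unbounded, then the Dirichlet-to-Neumann operator maps
this space isomorphically onto a second interpolation space (Theorem~\ref{t:iso}).

The formulation cannot be replaced by the customary one. With any other power of $t$ in
the growth condition either existence or uniqueness is lost
(Proposition~\ref{p:app}); in particular, bounded solutions need not exist. Moreover,
for angles larger than $\pi/2$ the derivative $u'(t)$ may be unbounded as $t\downarrow0$
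even though $x\in D(\psi(A))$ (Theorem~\ref{t:counter}). Neither phenomenon occurs for
powers. We do not treat the complex exponents which are admitted in \cite{GMS,MS}.

Since $-A$ need not generate a semigroup, we cannot use the hitting time
representation of \cite{HL}. We use instead a variant of the $\mathcal H$-calculus of
Batty, Gomilko and Tomilov \cite{BGT}. The new ingredients are a bound for the difference
quotient which is uniform over all strings (Proposition~\ref{p:F}(c)) and a substitute for
Plancherel's theorem which is valid in every Banach space (Lemma~\ref{l:key}). From the
theory of strings we quote only Krein's correspondence.

We begin in Section~\ref{s2} with a scalar example which explains the exponent $\frac12$.
Section~\ref{s3} introduces strings and the functional calculus, and Section~\ref{s4}
contains the scalar estimates. We solve the Dirichlet problem in Section~\ref{s5} and
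prove the main result in Section~\ref{s6}. Finite energy solutions and the Neumann problem
are the subject of Section~\ref{s7}. The counterexample is in Section~\ref{s8}.

\section{Appetizer: the relativistic string}\label{s2}

Let $\Sigma=\CC\setminus(-\infty,0]$. Each $z\in\Sigma$ is a sectorial operator on
$X=\CC$. For the string $m=(1+t)^{-2}\,dt$, which occurs among the examples in \cite{KM},
we consider the problem
\begin{equation}\label{rel}
u''(t)=z(1+t)^{-2}u(t),\qquad u(0)=1,\qquad u(t)=O(t^p)\ \text{ as }t\to\infty .
\end{equation}

\begin{proposition}\label{p:app}
Problem \eqref{rel} has exactly one solution for every $z\in\Sigma$ if and only if
$p=\frac12$. In that case $-u'(0)=(z+\frac14)^{1/2}-\frac12$.
\end{proposition}

\begin{proof}
Put $\kappa=(z+\frac14)^{1/2}$, so that $\RRe\kappa>0$. The functions
$(1+t)^{1/2\pm\kappa}$ form a fundamental system. If $p=\frac12$, then the only solution
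is $(1+t)^{1/2-\kappa}$. If $p\ne\frac12$, choose $z$ such that $\kappa=\varepsilon+i$ with
$0<\varepsilon<|p-\frac12|$. Then there is no solution if $p<\frac12$, and there are
infinitely many if $p>\frac12$.
\end{proof}

So the right solution may grow. Its derivative, however, is square integrable. Proving
this for operators will be the main step towards uniqueness.

\section{Strings and functional calculus}\label{s3}

From now on $X$ is a complex Banach space and $A$ is a {\bf sectorial} operator on $X$.
This means that $r+A$ is boundedly invertible and $\|r(r+A)^{-1}\|\le M$ for all $r>0$,
where $M\ge1$ is fixed. We do not assume that $A$ is injective or densely defined. Put
$\theta=\pi-\frac1{2M}$. In estimates, $z=re^{i\alpha}$ with $|\alpha|\le\theta$, and
$a\lesssim b$ means $a\le Cb$ with $C$ depending only on $M$. Estimates for scalar
functions do not involve $A$, so they hold for every $\theta<\pi$. For holomorphic
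$f\colon\Sigma\to\CC$ we put
\[
f^\sharp(r)=\max_{|\alpha|\le\theta}|f'(re^{i\alpha})| .
\]

A {\bf string} is a non-zero positive Radon measure $m$ on $[0,\infty)$ with
$m(\{0\})=0$. (For finite length and for an atom at $0$ see Remark~\ref{r:all}.)
Equations $f''=g\,m$ are meant in the sense of distributions, and $f'$ is the right derivative.

Let $\mathcal W$ be the Hilbert space of all locally absolutely continuous
$f\colon[0,\infty)\to\CC$ with $f'\in L^2(dt)$ and $f\in L^2(m)$. For $z\in\Sigma$ the form
$z^{-1/2}(\int f'\bar g'\,dt+z\int f\bar g\,dm)$ is coercive on $\mathcal W$. Applying the
Lax--Milgram Lemma on $\{g:g(0)=0\}$, we obtain a unique $\varphi_z\in\mathcal W$ with
$\varphi_z(0)=1$ and a number $\psi(z)$, both holomorphic in $z$, such that
\begin{equation}\label{weak}
\int_0^\infty\varphi_z'g'\,dt+z\int\varphi_zg\,dm=\psi(z)g(0)\qquad(g\in\mathcal W).
\end{equation}
Hence $\varphi_z''=z\varphi_z\,m$ and $\varphi_z'(0)=-\psi(z)$, so that
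\begin{equation}\label{volt}
\varphi_z(t)=1-t\psi(z)+z\int_{[0,t]}(t-\tau)\varphi_z(\tau)\,dm(\tau).
\end{equation}
For $r>0$ the number $\psi(r)$ is the minimum of $\int|f'|^2\,dt+r\int|f|^2\,dm$ subject to
$f(0)=1$, and $\varphi_r$ is the unique minimizer. So $\varphi_r\ge0$. It follows that
$\varphi_r$ is convex, strictly positive and non-increasing, with
$-\varphi_r'(t)=r\int_{(t,\infty)}\varphi_r\,dm$.

We quote Krein's theorem from \cite{KW}, \cite[Chapter~15]{SSV} or
\cite[Section~3]{KM}. The map $m\mapsto\psi$ is a bijection from the strings onto the functions
\begin{equation}\label{psi}
\psi(z)=\int_{(0,\infty)}\frac{z}{z+\xi}\,d\mu(\xi),
\end{equation}
where $\mu\neq0$ is a positive measure with $\int(1+\xi)^{-1}d\mu<\infty$. These are the
non-zero complete Bernstein functions without constant and linear term. By
\cite[Theorem~7.3]{SSV} there is a positive measure $\sigma$ with
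$\int(1+\xi)^{-1}d\sigma<\infty$ such that
\begin{equation}\label{sigma}
\frac1{\psi(z)}=c+\int_{[0,\infty)}\frac{d\sigma(\xi)}{z+\xi},
\qquad c=\frac1{\psi(\infty)}=\frac1{\mu((0,\infty))}\ge0 .
\end{equation}
Put $\gamma(z)=z/\psi(z)$. Since $|z+\xi|\ge\cos\frac\theta2\cdot(r+\xi)$ and
$\RRe\big(e^{-i\alpha/2}\frac z{z+\xi}\big)\ge\cos\frac\theta2\cdot\frac r{r+\xi}$ for
$\xi\ge0$, we have for all $a\ge0$
\begin{equation}\label{basic}
a+\psi(r)\lesssim|a+\psi(z)|\lesssim a+\psi(r),\qquad
\psi^\sharp\lesssim\psi',\qquad \gamma^\sharp\lesssim\gamma' .
\end{equation}
We also put $\varphi_z^*=-\varphi_z'/\psi(z)$.

\begin{lemma}\label{l:string}
The following assertions hold.
\begin{enumerate}
\item For all $z,\zeta\in\Sigma$ one has $\overline{\varphi_\zeta}=\varphi_{\bar\zeta}$ and
\begin{align*}
\int\varphi_z\varphi_\zeta\,dm&=\int\frac{\xi\,d\mu(\xi)}{(z+\xi)(\zeta+\xi)}
 =\psi(z)\psi(\zeta)\int\frac{d\sigma(\xi)}{(z+\xi)(\zeta+\xi)},\\
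\int\varphi_z'\varphi_\zeta'\,dt&=\int\frac{z\zeta\,d\mu(\xi)}{(z+\xi)(\zeta+\xi)}
 =\psi(z)\psi(\zeta)\Big(c+\int\frac{\xi\,d\sigma(\xi)}{(z+\xi)(\zeta+\xi)}\Big).
\end{align*}
\item For each $t$, both $\varphi_r(t)$ and $\varphi^*_r(t)$ are non-increasing in $r>0$.
Their limits as $r\to\infty$ satisfy $\varphi_\infty=0$ $m$-a.e.\ and
$\int(\varphi_\infty^*)^2\,dt=c$.
\item If $t\psi(r)\le\frac12$, then $\gamma(r)\,m([0,t])\le2$. The function $\psi$ is
bounded if and only if $m$ vanishes near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). By \eqref{weak} and symmetry the left hand sides are equal to
$\frac{\psi(z)-\psi(\zeta)}{z-\zeta}$ and $\frac{z\psi(\zeta)-\zeta\psi(z)}{z-\zeta}$.
Now insert \eqref{psi} or \eqref{sigma}.

(b). Let $r<\rho$. Then
$(\varphi_\rho'\varphi_r-\varphi_\rho\varphi_r')(t)
=-(\rho-r)\int_{(t,\infty)}\varphi_r\varphi_\rho\,dm\le0$.
So $\varphi_\rho/\varphi_r$ is non-increasing in $t$. This gives $\varphi_\rho\le\varphi_r$.
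It also gives $\varphi_\rho^*\le\varphi_r^*$, because
$\varphi_r^*(t)=\int_{(t,\infty)}\varphi_r\,dm\big/\int\varphi_r\,dm$.
For the limits let $z=\zeta=r\to\infty$ in (a).

(c). If $t\psi(r)\le\frac12$, then $\varphi_r\ge\frac12$ on $[0,t]$ by convexity. Hence
$\psi(r)=r\int\varphi_r\,dm\ge\frac r2m([0,t])$. If $\psi$ is bounded, let $r\to\infty$
for a small fixed $t$. Conversely, if $m([0,t])=0$, then $\varphi_r$ is affine and positive on
$[0,t]$, so $\psi(r)\le1/t$.
\end{proof}

We shall use Statement (a) through the following observation. If two families $(a_z)$ and
$(b_z)$ in Hilbert spaces have the same Gram matrix, then $a_z\mapsto b_z$ extends to an
isometry of the closed spans. So for every $g$ there is an $h$ with
\begin{equation}\label{gram}
\|h\|\le\|g\|\quad\text{and}\quad\langle a_z,g\rangle=\langle b_z,h\rangle\ \text{ for all }z.
\end{equation}

Next we describe the calculus. Let $\cF$ be the algebra of all holomorphic
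$f\colon\Sigma\to\CC$ with $f^\sharp\in L^1(0,\infty)$. Such a function has a limit
$f(\infty)$, uniformly for $|\alpha|\le\theta$, and is bounded on this sector by
$\|f\|_\cF:=|f(\infty)|+\int_0^\infty f^\sharp\,dr$. We write
$w=re^{-i(\pi-\theta)\beta}$, where $r>0$ and $|\beta|\le1$. Then $|w-r|\le r/(2M)$, and
the Neumann series gives
\begin{equation}\label{neum}
(w+A)^{-1}=S_w(r+A)^{-1},\qquad\|S_w\|\le2,
\end{equation}
where $S_w$ commutes with the resolvents of $A$. For $f\in\cF$ define
\begin{equation}\label{calc}
f(A)=f(\infty)-\frac12\int_{-1}^1\int_0^\infty
e^{i\theta\beta}f'(re^{i\theta\beta})\,w(w+A)^{-1}\,dr\,d\beta .
\end{equation}
The next lemma is a version of the $\mathcal H$-calculus of \cite{BGT}. We obtain the
formula from the Cauchy--Pompeiu theorem, in the manner of Dyn'kin \cite{Dyn}.

\begin{lemma}\label{l:calc}
The map $f\mapsto f(A)$ is an algebra homomorphism with $\|f(A)\|\le2M\|f\|_\cF$. For
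$\xi>0$ it maps $(\xi+z)^{-1}$ to $(\xi+A)^{-1}$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{neum}. Define $F=f$ on $\{|\arg z|\le\theta\}$ and
$F(-w)=f(re^{i\theta\beta})$ on the complementary sector. Then $F$ is bounded and locally
Lipschitz on $\CC\setminus\{0\}$, it tends to $f(\infty)$ at infinity, and
\[
\bar\partial F(-w)=-\frac{\pi w}{2(\pi-\theta)r}\,e^{i\theta\beta}f'(re^{i\theta\beta}).
\]
The area element is $(\pi-\theta)r\,dr\,d\beta$. So the Cauchy--Pompeiu formula gives
\eqref{calc} with $A$ replaced by any number $z$ with $|\arg z|<\theta$. Consequently
\eqref{calc} is the Dunford--Riesz calculus if $A$ is bounded and invertible.

In general let $A_\varepsilon=(A+\varepsilon)(1+\varepsilon A)^{-1}$, where
$0<\varepsilon<1$. This operator is bounded and invertible. With
$\rho=\frac{r+\varepsilon}{1+\varepsilon r}$ one has
$(r+A_\varepsilon)^{-1}=\frac1{1+\varepsilon r}\big(\varepsilon+(1-\varepsilon\rho)(\rho+A)^{-1}\big)$.
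So $A_\varepsilon$ is sectorial with constant $M$ and its resolvents converge in norm to
those of $A$. By dominated convergence $f(A_\varepsilon)\to f(A)$ for all $f\in\cF$, and the
lemma follows.
\end{proof}

By Fubini's theorem the calculus commutes with integrals of functions whose $\cF$-norm is
integrable. The function $\frac{z}{(1+z)(z+\xi)}$ has norm $\lesssim(1+\xi)^{-1}$ for all
$\xi\ge0$. Hence $\psi/(1+z)$ and $\gamma/(1+z)$ belong to $\cF$.

Put $J=(1+A)^{-1}$. The {\bf extrapolation space} $X_{-1}$ is a Banach space containing $X$
to which $J$ extends as an isometry onto $X$. The operators $f(A)$ extend to $X_{-1}$ by
similarity, and $A$ extends to a bounded operator from $X$ into $X_{-1}$. Define
$\cD\colon X\to X_{-1}$ by
\[
\cD x=\int A(\xi+A)^{-1}x\,d\mu(\xi),
\]
a Bochner integral in $X_{-1}$. Then $J\cD=\big(\frac{\psi}{1+z}\big)(A)$. We denote by
$\psi(A)$ the part of $\cD$ in $X$. This operator is closed and its domain contains $D(A)$.
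If $A$ is densely defined, then $D(A)$ is a core, as one sees by applying $n(n+A)^{-1}$.
So $\psi(A)$ is the usual operator of Hirsch \cite{Hir}, and for $\psi(z)=z^s$ it is the
fractional power.

\section{Estimates for the scalar equation}\label{s4}

We now regard $\varphi_z(t)$ as a function of $z$, and denote this function by $\varphi(t)$.

\begin{lemma}\label{l:var}
Let $t,t'\ge0$ and $d=\varphi(t)-\varphi(t')$. Then $|d(z)|^2\lesssim|t-t'|\,\psi(r)$ and
\[
\Big(\int_0^\infty p\,d^\sharp\,dr\Big)^2\lesssim|t-t'|\int_0^\infty p^2\,\psi'\,dr
\]
for all measurable $p\ge0$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{l:string}(a) and \eqref{gram}, with $g$ the indicator function of the interval
between $t$ and $t'$. We obtain $d(z)=\int\frac z{z+\xi}h(\xi)\,d\mu(\xi)$ with
$\int|h|^2d\mu\le|t-t'|$. The Cauchy--Schwarz inequality gives the first estimate, and also
\[
d^\sharp(r)^2\lesssim\psi'(r)\int\frac{\xi\,|h(\xi)|^2}{(r+\xi)^2}\,d\mu(\xi).
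\]
The integral over $r$ of the last factor is $\int|h|^2d\mu$. Apply Cauchy--Schwarz again.
\end{proof}

Put $\theta'=(\theta+\pi)/2$ and $\varepsilon_0=1-\theta/\theta'$. We use the three lines
theorem in the following form. Let $F$ be a holomorphic function on $|\IIm\lambda|<\pi$ with
values in a Banach space. If $\|F\|\le B$ for $|\IIm\lambda|\le\theta'$ and $\|F\|\le\delta B$
on $\RR$, where $\delta\le1$, then
\begin{equation}\label{3l}
\|F(i\alpha)\|\le\delta^{\varepsilon_0}B\qquad(|\alpha|\le\theta).
\end{equation}

For $t>0$ define
\begin{equation}\label{q}
q_t(z):=\frac{1-\varphi_z(t)}{t\,\psi(z)}=\frac1t\int_0^t\varphi_z^*(\tau)\,d\tau
=1-\gamma(z)\int_{[0,t]}\Big(1-\frac\tau t\Big)\varphi_z(\tau)\,dm(\tau),
\end{equation}
where the last equality is \eqref{volt}.

\begin{proposition}\label{p:F}
The following assertions hold.
\begin{enumerate}
\item The map $t\mapsto\varphi(t)/(1+z)$ is continuous from $[0,\infty)$ into $\cF$.
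\item The map $t\mapsto\varphi(t)$ is continuous from $(0,\infty)$ into $\cF$, and its norm is
$O(t^{1/2})$ as $t\to\infty$. If $\psi$ is unbounded, the same is true for
$(1+z)^n\varphi(t)$ for all $n\in\NN$.
\item $\|q_t\|_\cF\lesssim1$ for all $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a). This follows from Lemma~\ref{l:var} with $p=(1+r)^{-1}$, since $\psi(r)\le\psi(1)(1+r)$.

(b). If $\psi$ is bounded, use Lemma~\ref{l:var} with $p=1$. Suppose that $\psi$ is unbounded,
and fix $t_0>0$ and $N\in\NN$. By Lemma~\ref{l:string}(c) there are $N$ disjoint intervals
$(a,b]\subset(0,t_0]$ of positive mass. For each of them the equation gives
\[
\varphi_r(a)\ge\varphi_r(b)\Big(1+r\int_{(a,b]}(\tau-a)\,dm(\tau)\Big).
\]
So $\varphi_r(t)\le Cr^{-N}$ for all $r>0$ and $t\ge t_0$, with $C$ independent of $r$ and $t$.
For $r\ge1$ apply \eqref{3l} to $F(\lambda)=e^{-\lambda^2}\varphi_{re^\lambda}(t)$. By
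Lemma~\ref{l:var} we may take $B=C'(1+t)^{1/2}r^{1/2}$ and $\delta=r^{-N}$. Since $N$ and
$\theta$ are arbitrary, $(1+t)^{-1/2}\varphi_z(t)$ decays faster than any power of $r$ in
every proper subsector of $\Sigma$, uniformly for $t\ge t_0$. By Cauchy's estimate the same is
true for its $z$-derivative. Together with Lemma~\ref{l:var}, applied on bounded intervals of
$r$, this proves (b).

(c). One has $0\le q_t(r)\le1$ for $r>0$, so it suffices to bound $\int q_t^\sharp$. Let
$R=\sup\{r:t\psi(r)\le\frac12\}$. If $R=\infty$, then $m([0,t])=0$ by
Lemma~\ref{l:string}(c), and $q_t=1$. Otherwise $t\psi(R)=\frac12$. The first expression in
\eqref{q}, together with \eqref{basic} and Lemma~\ref{l:var}, gives
\begin{align*}
\int_R^\infty q_t^\sharp\,dr
&\lesssim\frac1t\int_R^\infty\Big(\frac{\varphi(t)^\sharp}{\psi}
 +\frac{(t\psi)^{1/2}\psi'}{\psi^2}\Big)\,dr\\
&\lesssim t^{-1/2}\Big(\int_R^\infty\frac{\psi'}{\psi^2}\,dr\Big)^{1/2}+(t\psi(R))^{-1/2}
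\lesssim1 .
\end{align*}
For $r\le R$ we use the last expression in \eqref{q}. If $\tau\le t$, then
$|\varphi_z(\tau)|\lesssim1$ and $\int_0^R\varphi(\tau)^\sharp\,dr\lesssim1$ by
Lemma~\ref{l:var}. Moreover, $|\gamma(z)|\lesssim\gamma(R)$ and
$\int_0^R\gamma^\sharp\,dr\lesssim\gamma(R)$. Hence
$\int_0^Rq_t^\sharp\,dr\lesssim\gamma(R)\,m([0,t])\le2$.
\end{proof}

We call $k\colon(0,\infty)\to[0,\infty)$ {\bf admissible} if $k$ is non-increasing and
$r^{1/2}k(r)$ is non-decreasing. For such $k$ put
\[
Tk(t)=\int_{-1}^1\int_0^\infty
\big|\partial_z\varphi_z(t)\big|_{z=re^{i\theta\beta}}\;r^{1/2}k(r)\,dr\,d\beta ,
\]
and define $T^*k$ in the same way with $\varphi^*$ in place of $\varphi$. The next lemma
replaces Plancherel's theorem. Because of the absolute value under the integral, it can be
applied to functions with values in any Banach space.

\begin{lemma}\label{l:key}
If $k$ is admissible, then $\|Tk\|_{L^2(m)}\lesssim\|k\|_{L^2(\mu)}$ and
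$\|T^*k\|_{L^2(dt)}\lesssim\|k\|_{L^2((0,\infty),\sigma)}$.
\end{lemma}

\begin{proof}
Let $(f_z,\omega,\nu)$ be either $(\varphi_z,m,\mu)$ or
$(\varphi_z^*,dt,\sigma|_{(0,\infty)})$, and put $g_z=-z\,\partial_zf_z\in L^2(\omega)$.
By Lemma~\ref{l:string} we have $g_r\ge0$ for $r>0$, and
\[
\int g_zg_\zeta\,d\omega
=\int\frac{z\xi}{(z+\xi)^2}\,\frac{\zeta\xi}{(\zeta+\xi)^2}\,\frac{d\nu(\xi)}\xi .
\]
Put $e(a)=\min(a,1/a)$ and $N(r)^2=\int e(r/\xi)^{3/2}\,\xi^{-1}d\nu(\xi)<\infty$. Then
$\|g_z\|_{L^2(\omega)}\lesssim N(r)$ for $|\arg z|\le\theta'$, and $N(ar)\le e(a)^{-3/4}N(r)$.
Let $r,\rho>0$. Since $g_r$ and $g_\rho$ are non-negative and
$e(r/\xi)e(\rho/\xi)\le e(r/\rho)$, we obtain
\[
\|g_rg_\rho\|_{L^1(\omega)}\le\int e(r/\xi)\,e(\rho/\xi)\,\frac{d\nu(\xi)}\xi
\le e(r/\rho)^{1/4}N(r)N(\rho).
\]
Therefore \eqref{3l} applies to the $L^1(\omega)$-valued function
$F(\lambda)=e^{-\lambda^2}g_{re^\lambda}\,g_{\rho e^\lambda}$, with $B\lesssim N(r)N(\rho)$ and
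$\delta=e(r/\rho)^{1/4}$. It yields
\[
\int|g_{re^{i\alpha}}|\,|g_{\rho e^{i\alpha}}|\,d\omega
\lesssim e(r/\rho)^{\varepsilon_0/4}N(r)N(\rho)\qquad(|\alpha|\le\theta).
\]
Now expand the square and use Young's inequality on the group $((0,\infty),\frac{dr}r)$.
This gives
\[
\Big\|\int_0^\infty|g_{re^{i\alpha}}|\,r^{1/2}k(r)\,\frac{dr}r\Big\|_{L^2(\omega)}^2
\lesssim\int_0^\infty N(r)^2\,rk(r)^2\,\frac{dr}r
=\iint e(r/\xi)^{3/2}\,\frac r\xi\,k(r)^2\,\frac{dr}r\,d\nu(\xi).
\]
Admissibility implies $\frac r\xi k(r)^2\le\max(1,\frac r\xi)k(\xi)^2$. So the right hand side
is $\lesssim\int k^2\,d\nu$. Finally integrate over $\beta$, where $\alpha=\theta\beta$.
\end{proof}

The two measures $\mu$ and $\sigma$ are linked by a Hardy inequality.

\begin{lemma}\label{l:hardy}
For all measurable $f,g\ge0$,
\[
\iint\frac{f(\xi)g(\eta)}{(\xi+\eta)^{1/2}}\,d\mu(\xi)\,d\sigma(\eta)
\le8\,\|f\|_{L^2(\mu)}\|g\|_{L^2(\sigma)} .
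\]
\end{lemma}

\begin{proof}
Let $\nu_1,\nu_2$ be measures on $[0,\infty)$. Put $F(r)=\nu_1([0,r])$ and
$G(r)=\nu_2([r,\infty))$, and suppose that $FG\le B$. Muckenhoupt's inequality \cite{Muc} reads
\[
\int\Big(\int_{[0,r]}f\,d\nu_1\Big)^2d\nu_2(r)\le4B\int f^2\,d\nu_1 .
\]
(For general measures it follows from the Cauchy--Schwarz inequality with weight $F^{1/2}$,
since $\int_{[0,r]}F^{-1/2}d\nu_1\le2F(r)^{1/2}$ and
$\int_{[r,\infty)}G^{-1/2}d\nu_2\le2G(r)^{1/2}$.) By \eqref{psi} and \eqref{sigma},
\begin{align*}
\mu((0,r])&\le2\psi(r), & \int_{[r,\infty)}\frac{d\sigma(\eta)}\eta&\le\frac2{\psi(r)},\\
\sigma([0,r])&\le\frac{2r}{\psi(r)}, & \int_{[r,\infty)}\frac{d\mu(\xi)}\xi&\le\frac{2\psi(r)}r .
\end{align*}
So the inequality holds with $B=4$ for the pairs $(\mu,\eta^{-1}\sigma|_{(0,\infty)})$ and
$(\sigma,\xi^{-1}\mu)$. Use the first pair on the set $\{\xi\le\eta\}$ and the second on
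its complement.
\end{proof}

\section{The Dirichlet problem}\label{s5}

\begin{definition}
A function $u\in C((0,\infty);X)$ is called {\bf $m$-harmonic} if $u''=Au\,m$ in the sense of
$X_{-1}$-valued distributions on $(0,\infty)$ and $\|u(t)\|=O(t^{1/2})$ as $t\to\infty$.
It has {\bf boundary value} $x\in X$ if $\lim_{t\downarrow0}u(t)=x$ in $X_{-1}$.
\end{definition}

By Theorem~\ref{t:counter} one cannot require convergence in $X$ for all $x$. For $t\ge0$
define the {\bf Poisson operator} $P(t)=\varphi(t)(A)$. It is bounded by
Proposition~\ref{p:F}(b), and $P(0)=I$.

\begin{theorem}\label{t:dir}
For each $x\in X$ there is exactly one $m$-harmonic function with boundary value $x$, namely
$u(t)=P(t)x$. If $\psi$ is unbounded, then $u\in C((0,\infty);D(A^n))$ for all $n\in\NN$.
\end{theorem}

\begin{proof}[\bf Proof of existence and regularity]
By Proposition~\ref{p:F} the function $u=P(\cdot)x$ has the stated continuity and growth, and
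$JP(\cdot)$ is norm continuous on $[0,\infty)$. Put $Q(t)=J^2P(t)$. Dividing \eqref{volt}
by $(1+z)^2$ and applying the calculus gives
\begin{equation}\label{Q}
Q(t)=J^2-tJ^2\cD+\int_{[0,t]}(t-\tau)AQ(\tau)\,dm(\tau).
\end{equation}
So $J^2u$ satisfies the equation. Since $J$ is injective, so does $u$.
\end{proof}

For uniqueness we need two lemmas. Note first that the definition of $q_t$ gives
\begin{equation}\label{dq}
x-P(t)x=t\,q_t(A)\cD x\qquad(x\in X,\ t>0).
\end{equation}

\begin{lemma}\label{l:der}
Let $k\in L^2(\mu)$ be admissible. Then there is a $g\in L^2(0,\infty)$ with
$\|g\|_{L^2}\lesssim\|k\|_{L^2(\mu)}$ and the following property. If $x\in X$ and
$\|A(r+A)^{-1}x\|\le k(r)$ for all $r>0$, then $u=P(\cdot)x$ satisfies
$u(t)=x+\int_0^tu'\,d\tau$ with a measurable function $u'\colon(0,\infty)\to X$ such that
$\|u'\|\le g$ a.e.
\end{lemma}

\begin{proof}
The function $\ell(r)=\int(r+\xi)^{-1/2}k(\xi)\,d\mu(\xi)$ is finite and admissible, and
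$\|\ell\|_{L^2(\sigma)}\le8\|k\|_{L^2(\mu)}$ by Lemma~\ref{l:hardy}. Admissibility of $k$ gives
\[
\|A(r+A)^{-1}(\xi+A)^{-1}x\|\le M\min\Big(\frac{k(\xi)}r,\frac{k(r)}\xi\Big)
\lesssim\frac{k(\xi)}{r^{1/2}(r+\xi)^{1/2}} .
\]
Hence $\|w(w+A)^{-1}\cD x\|\lesssim r^{1/2}\ell(r)$ by \eqref{neum}. We insert
$tq_t=\int_0^t\varphi^*(\tau)\,d\tau$ and \eqref{calc} into \eqref{dq}. By Fubini's theorem
$u(t)=x+\int_0^tu'\,d\tau$, where
\[
u'(\tau)=-\varphi_\infty^*(\tau)\cD x+\frac12\int_{-1}^1\int_0^\infty e^{i\theta\beta}\,
\partial_z\varphi^*_z(\tau)\big|_{z=re^{i\theta\beta}}\;w(w+A)^{-1}\cD x\,dr\,d\beta .
\]
Indeed, the norm of the integrand has integral $\lesssim T^*\ell(\tau)$, and
Lemma~\ref{l:key} controls $T^*\ell$ in $L^2$. If $c=0$, then the first term vanishes a.e.\ by
Lemma~\ref{l:string}(b). If $c>0$, then $\|\varphi_\infty^*\|_{L^2}=c^{1/2}$ and
$\|\cD x\|\le\int k\,d\mu\le c^{-1/2}\|k\|_{L^2(\mu)}$.
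\end{proof}

In the next lemma we also allow $m=0$, with $\psi=0$.

\begin{lemma}\label{l:wr}
Let $v\in C([0,\infty);D(A))$ satisfy $v''=Av\,m$ and $\|v(t)\|=O(t^{1/2})$ as $t\to\infty$.
Then $v'(0)=-\psi(A)v(0)$.
\end{lemma}

\begin{proof}
The case $m=0$ is clear, so let $m\ne0$. The function $k(r)=(1+r)^{-1/2}$ is admissible and in
$L^2(\mu)$, and $\|A(r+A)^{-1}J^2\|\lesssim k(r)$. By Lemma~\ref{l:der} the operator norm
$\|Q'(\cdot)\|$ is square integrable. Hence $\int_0^t\|Q'\|\,d\tau=o(t^{1/2})$ and
$\|Q(t)\|=o(t^{1/2})$ as $t\to\infty$. Both $Q$ and $v$ solve the equation, and $Q$ commutes
with $A$. So the Wronskian $Qv'-Q'v$ is constant. By \eqref{Q} its value is
$y=J^2(v'(0)+\psi(A)v(0))$. Integration gives
\[
ty=Q(t)v(t)-Q(0)v(0)-2\int_0^tQ'v\,d\tau=o(t).
\]
Thus $y=0$.
\end{proof}

\begin{proof}[\bf Proof of uniqueness in Theorem~\ref{t:dir}]
Let $u$ be $m$-harmonic with boundary value $0$. Then $v=J^2u\in C([0,\infty);D(A))$ satisfies
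$v''=Av\,m$ and $v(0)=0$. In particular $\|v(t)\|=O(t)$ as $t\downarrow0$. Let $t_0>0$ with
$m(\{t_0\})=0$. Lemma~\ref{l:wr}, applied to $v(t_0+\cdot)$ and the shifted string, gives
\[
v'(t_0)=-\psi_+(A)v(t_0),
\]
where $\psi_+$ is zero or of the form \eqref{psi}.

Next put $\tilde v(\tau)=(1+\tau)v(t)$, where $t=t_0/(1+\tau)$. This function is bounded on
$[0,\infty)$, and $\tilde v'(\tau)=v(t)-tv'(t)$ a.e. It solves
$\tilde v''=A\tilde v\,\tilde m$, where $\tilde m$ is the image of $t_0^{-1}t^2\,m|_{(0,t_0)}$
under $t\mapsto\tau$. So Lemma~\ref{l:wr} also gives
\[
v(t_0)-t_0v'(t_0)=-\psi_-(A)v(t_0),
\]
where $\psi_-$ belongs to $\tilde m$. Hence $(1+\Psi(A))v(t_0)=0$ with
$\Psi=\psi_-+t_0\psi_+$. By \eqref{basic} the function $(1+\Psi)^{-1}$ is in $\cF$. Applying the
calculus to $\frac1{1+\Psi}\cdot\frac{1+\Psi}{1+z}=\frac1{1+z}$ we obtain $Jv(t_0)=0$. Such
points $t_0$ are dense, so $u=0$.
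\end{proof}

\section{Complete Bernstein functions via the D-t-N operator}\label{s6}

Let $x\in X$ and let $u$ be the $m$-harmonic function with boundary value $x$. We say that
$x\in D(D_m)$ if
\[
D_mx:=\lim_{t\downarrow0}\frac{x-u(t)}t
\]
exists in $X$. We call $D_m$ the {\bf Dirichlet-to-Neumann operator}. This is our main result.

\begin{theorem}\label{t:main}
Let $A$ be a densely defined sectorial operator on a Banach space $X$ and let $m$ be a string.
Then
\[
D_m=\psi(A).
\]
Without the density assumption, $D_m=\psi(A)$ if $\psi$ is bounded, and $D_m$ is the part of
$\psi(A)$ in $\overline{D(A)}$ if $\psi$ is unbounded. In all cases
$t^{-1}(x-u(t))\to\cD x$ in $X_{-1}$ for all $x\in X$, and
\[
\|u(t)-x\|\lesssim t\,\|\psi(A)x\|\qquad(x\in D(\psi(A)),\ t>0).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{p:F}(c) we have $\|q_t(A)\|\lesssim1$. Together with \eqref{dq} this gives
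the last estimate. The last expression in \eqref{q} shows that
\[
J^2-q_t(A)J^2=\Big(\frac\gamma{1+z}\Big)(A)\int_{[0,t]}\Big(1-\frac\tau t\Big)JP(\tau)\,dm(\tau).
\]
This tends to $0$ as $t\downarrow0$, because $m(\{0\})=0$. Since $D(A^2)$ is dense in
$\overline{D(A)}$, it follows that
\begin{equation}\label{conv}
\lim_{t\downarrow0}q_t(A)y=y\qquad\big(y\in\overline{D(A)}\big).
\end{equation}
For all $x\in X$ the vector $J\cD x=\int AJ(\xi+A)^{-1}x\,d\mu(\xi)$ lies in $\overline{D(A)}$.
So \eqref{dq} and \eqref{conv} give the convergence in $X_{-1}$. In particular
$D_m\subset\psi(A)$. Conversely, if $x\in D(\psi(A))$ and $\psi(A)x\in\overline{D(A)}$, then
$x\in D(D_m)$, again by \eqref{dq} and \eqref{conv}. This settles the densely defined case.

If $\psi$ is bounded, then $q_t=1$ for small $t$ by Lemma~\ref{l:string}(c), so $D_m=\psi(A)$.
If $\psi$ is unbounded and $x\in D(D_m)$, then $u(t)\in D(A)$ for $t>0$ and $u(t)\to x$ in $X$.
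So $x$ and $D_mx$ belong to $\overline{D(A)}$.
\end{proof}

\begin{remark}\label{r:all}
A general complete Bernstein function is of the form $a+bz+\psi(z)$ with $a,b\ge0$ and $\psi$
zero or as in \eqref{psi}. The term $bz$ corresponds to an atom $b\delta_0$. It does not affect
the equation and adds $bAx$ to the boundary operator, as in \cite{HL}. The term $a>0$
corresponds to a string $m$ on $[0,L)$ with $L=1/a$. Put $t=\tau/(1+a\tau)$ and
$\tilde u(\tau)=(1+a\tau)u(t)$, and let $\tilde m$ be the image of $(1-at)^2m$ under
$t\mapsto\tau$. Then $\tilde u$ is $\tilde m$-harmonic if and only if $u$ is a continuous
solution of $u''=Au\,m$ on $(0,L)$ with $\|u(t)\|=O((L-t)^{1/2})$ as $t\uparrow L$. Moreover,
\[
\frac{x-u(t)}t=ax+\frac{x-\tilde u(\tau)}\tau .
\]
So Theorems~\ref{t:dir} and \ref{t:main} carry over to strings of finite length, and all
complete Bernstein functions are covered.
\end{remark}

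\section{Finite energy and the Neumann problem}\label{s7}

Let $V$ be a subspace with $D(A)\subset V\subset X$. Let $|\cdot|_V$ be a seminorm on $V$ such
that $V$ is complete for $\|\cdot\|+|\cdot|_V$. We assume that there is a constant $M_V$ with
\begin{equation}\label{V}
\begin{gathered}
|(r+A)^{-1}x|_V\le M_Vr^{-1/2}\|x\|,\qquad
\|A(r+A)^{-1}v\|\le M_Vr^{-1/2}|v|_V,\\
|r(r+A)^{-1}v|_V\le M_V|v|_V
\end{gathered}
\end{equation}
for all $r>0$, $x\in X$ and $v\in V$. In this section implicit constants may also depend
on $M_V$.

\begin{example}\label{e:V}
(a). For every sectorial operator one may take $V=D(A^{1/2})$ and $|v|_V=\|A^{1/2}v\|$, since
$\|A^{1/2}(r+A)^{-1}\|\lesssim r^{-1/2}$ by the moment inequality.

(b). Let $A$ be associated with a densely defined closed sectorial form $\mathcal E$ with
vertex $0$ on a Hilbert space. Then one may take $V=D(\mathcal E)$ and
$|v|_V^2=\RRe\mathcal E(v,v)$. Indeed, $h=(r+A)^{-1}x$ satisfies
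$r\|h\|^2+\mathcal E(h,h)=\langle x,h\rangle$, and $h=A(r+A)^{-1}v=v-r(r+A)^{-1}v$ satisfies
$r\|h\|^2+\mathcal E(h,h)=\mathcal E(v,h)$. Taking real parts gives \eqref{V}.
\end{example}

Let $W_m$ be the space of all $U\in C([0,\infty);X)$ such that $U'\in L^2((0,\infty);X)$, the
function $U$ is $m$-measurable with values in $V$, and the {\bf energy}
\[
E(U)=\int_0^\infty\|U'(t)\|^2\,dt+\int|U(t)|_V^2\,dm(t)
\]
is finite. Every $U\in W_m$ has growth $O(t^{1/2})$. So the solutions of \eqref{eq} in $W_m$
are $m$-harmonic. For $x\in X$ consider the $K$-functional
\[
k_x(\xi)=\inf_{v\in V}\big(\|x-v\|+\xi^{-1/2}|v|_V\big),
\]
which is an admissible function. Put $[x]_\mu=\|k_x\|_{L^2(\mu)}$ and
$(X,V)_\mu=\{x\in X:[x]_\mu<\infty\}$. From \eqref{V} we obtain
\begin{equation}\label{K}
\|A(\xi+A)^{-1}x\|+\xi^{1/2}|(\xi+A)^{-1}x|_V\lesssim k_x(\xi).
\end{equation}

\begin{theorem}\label{t:energy}
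The following assertions hold.
\begin{enumerate}
\item {\em({\bf Traces})}. If $U\in W_m$, then $[U(0)]_\mu^2\lesssim E(U)$.
\item {\em({\bf Dirichlet problem})}. If $x\in(X,V)_\mu$, then the $m$-harmonic function $u$
with boundary value $x$ belongs to $W_m$ and $E(u)\lesssim[x]_\mu^2$.
\end{enumerate}
In particular, $(X,V)_\mu$ is the trace space of $W_m$, and $E(u)\lesssim E(U)$ for all
$U\in W_m$ with $U(0)=x$.
\end{theorem}

\begin{proof}
(a). Let $\xi>0$. The measure $\gamma(\xi)\varphi_\xi\,m$ is a probability measure which gives
the mass $\varphi_\xi^*(t)$ to $(t,\infty)$. Let $v\in V$ be the mean of $U$ with respect to this
measure. Then $v-U(0)=\int_0^\infty\varphi_\xi^*\,U'\,dt$, so
\[
k_{U(0)}(\xi)\le\int_0^\infty\|U'\|\,\varphi_\xi^*\,dt
+\xi^{1/2}\int|U|_V\,\frac{\varphi_\xi}{\psi(\xi)}\,dm .
\]
By Lemma~\ref{l:string}(a) and \eqref{gram} there are $h_0\in\CC$ and $h_1,h_2\in L^2(\sigma)$,
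independent of $\xi$, such that $|h_0|^2+\|h_1\|^2+\|h_2\|^2\le E(U)$ and the right hand side equals
\[
c^{1/2}h_0+\int\frac{\eta^{1/2}h_1(\eta)+\xi^{1/2}h_2(\eta)}{\xi+\eta}\,d\sigma(\eta)
\le c^{1/2}|h_0|+\int\frac{|h_1(\eta)|+|h_2(\eta)|}{(\xi+\eta)^{1/2}}\,d\sigma(\eta).
\]
Now use Lemma~\ref{l:hardy} and, if $c>0$, the identity $c\,\mu((0,\infty))=1$.

(b). By \eqref{K} and Lemma~\ref{l:der} we have $\int\|u'\|^2\,dt\lesssim[x]_\mu^2$. The identity
\[
w(w+A)^{-1}=r(r+A)^{-1}+(w-r)(r+A)^{-1}A(w+A)^{-1},
\]
together with \eqref{neum}, \eqref{V} and \eqref{K}, gives
$|w(w+A)^{-1}x|_V\lesssim r^{1/2}k_x(r)$. Recall that $\varphi_\infty=0$ $m$-a.e. So for
$m$-a.e.\ $t$ formula \eqref{calc} represents $u(t)$ as a Bochner integral in $V$, and
$|u(t)|_V\lesssim Tk_x(t)$. Lemma~\ref{l:key} completes the proof.
\end{proof}

For the Neumann problem we assume that $A$ is invertible, which corresponds to coercivity in
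\cite{AEW}. Let $V_{-1}=AV\subset X_{-1}$, with norm $\|Av\|_{V_{-1}}=|v|_V$. By \eqref{V} with
$r=1$ the embeddings $(V,|\cdot|_V)\hookrightarrow X\hookrightarrow V_{-1}$ are continuous. For
$y\in V_{-1}$ put
\[
l_y(\xi)=\inf_{x\in X}\big(\|y-x\|_{V_{-1}}+\xi^{-1/2}\|x\|\big)\quad(\xi>0),
\qquad l_y(0)=\|y\|_{V_{-1}} .
\]
Put $[y]_\sigma=\|l_y\|_{L^2(\sigma)}$ and $(V_{-1},X)_\sigma=\{y\in V_{-1}:[y]_\sigma<\infty\}$.

\begin{theorem}\label{t:iso}
Suppose that $A$ is invertible and $\psi$ is unbounded.
\begin{enumerate}
\item The operator $\cD$ is an isomorphism from $(X,V)_\mu$ onto $(V_{-1},X)_\sigma$, with
$[x]_\mu\lesssim[\cD x]_\sigma\lesssim[x]_\mu$. The part of this isomorphism in $X$ is $\psi(A)$.
\item {\em({\bf Neumann problem})}. For each $y\in(V_{-1},X)_\sigma$ there is exactly one
$m$-harmonic $u\in W_m$ such that $-\lim_{t\downarrow0}u'(t)=y$ in $V_{-1}$.
\end{enumerate}
\end{theorem}

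\begin{proof}
(a). Let $x\in(X,V)_\mu$. By \eqref{K} the vector $A(\xi+A)^{-1}x$ has norm $\lesssim k_x(\xi)$
in $X$ and norm $\lesssim\xi^{-1/2}k_x(\xi)$ in $V_{-1}$. Hence the integral defining $\cD x$
converges in $V_{-1}$, and
\[
l_{\cD x}(\eta)\lesssim\int(\xi+\eta)^{-1/2}k_x(\xi)\,d\mu(\xi)\qquad(\eta\ge0).
\]
So $[\cD x]_\sigma\lesssim[x]_\mu$ by Lemma~\ref{l:hardy}.

Since $A$ is invertible, $\cN=\int(\eta+A)^{-1}d\sigma(\eta)$ is a bounded operator on $X$ and on
$X_{-1}$. Because $c=0$, we have $\big(\frac\gamma{1+z}\big)(A)=AJ\cN$. Now $\gamma\psi=z$
gives $AJ\cN J\cD=AJ^2$, and therefore $\cN J\cD=J$. These operators commute. So $\cN\cD x=x$
for all $x\in X$, and $\cD\cN y=y$ whenever $y\in X_{-1}$ and $\cN y\in X$.

Let $y\in(V_{-1},X)_\sigma$. It follows from \eqref{V} that
\[
|(\eta+A)^{-1}y|_V+\eta^{1/2}\|(\eta+A)^{-1}y\|\lesssim l_y(\eta)\qquad(\eta\ge0).
\]
Hence the integral $\cN y$ converges in $X$, and
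$k_{\cN y}(\xi)\lesssim\int(\xi+\eta)^{-1/2}l_y(\eta)\,d\sigma(\eta)$. So
$[\cN y]_\mu\lesssim[y]_\sigma$, again by Lemma~\ref{l:hardy}, and $\cD$ is an isomorphism.
If $y\in X$, then $l_y(\eta)=O((1+\eta)^{-1/2})$, so $y\in(V_{-1},X)_\sigma$. Consequently
$D(\psi(A))\subset(X,V)_\mu$, which proves the last claim.

(b). Let $u\in W_m$ be $m$-harmonic. Then $Au\in L^2(m;V_{-1})$ and
$u'(t_2)-u'(t_1)=\int_{(t_1,t_2]}Au\,dm$. So $\lim_{t\downarrow0}u'(t)$ exists in $V_{-1}$, and
it equals $-\cD u(0)$ by Theorem~\ref{t:main}. Now (b) follows from (a) and
Theorems~\ref{t:dir} and \ref{t:energy}.
\end{proof}

\begin{example}[\bf Fractional powers]
Let $0<s<1$. The substitution $t=\tau^{2s}/(2s)$ turns the equation
$u_{\tau\tau}+\frac{1-2s}\tau u_\tau=Au$ into \eqref{eq} with $m=(2st)^{(1-2s)/s}\,dt$, and
$u'=\tau^{1-2s}u_\tau$. Here $\psi(z)=c_sz^s$, and $\mu$ and $\sigma$ are multiples of
$\xi^{s-1}d\xi$ and $\xi^{-s}d\xi$. So Theorem~\ref{t:iso} gives an isomorphism between the real
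interpolation spaces $(X,V)_{s,2}$ and $(V_{-1},X)_{1-s,2}$ whose part in $X$ is $c_sA^s$. For a
coercive form on a Hilbert space $H$ one has $V_{-1}=V'$, and these spaces are $[H,V]_s$ and
$[H,V']_s$. This is the main theorem of \cite{AEW}. Moreover,
$\varphi_z(t)=\varphi_{t^{1/s}z}(1)$ and $\|\cdot\|_\cF$ is invariant under dilations. So $P$ is
bounded, and our solution is the bounded solution of \cite{MS}.
\end{example}

\section{Angles larger than $\pi/2$}\label{s8}

We finally show that the weak notion of boundary value in Theorem~\ref{t:dir} and the difference
quotient in Theorem~\ref{t:main} are necessary, even for normal operators.

\begin{theorem}\label{t:counter}
There is a string $m$ with the following property. Let $\frac\pi2<\alpha<\pi$ and let
$(Ax)(r)=re^{i\alpha}x(r)$ on $X=L^2(1,\infty)$. Then there is an $x\in X$ such that $P(t)x$ is
unbounded as $t\downarrow0$. There is also an $x\in D(\psi(A))$ such that $\frac d{dt}P(t)x$ is
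unbounded as $t\downarrow0$.
\end{theorem}

\begin{proof}
We place rescaled copies of two explicit strings at the origin. For $k\ge2$ let
$\rho_k(t)=(1+t)^{-2}$ if $k$ is even, and $\rho_k(t)=(1-t)^{-2}\mathbf 1_{[0,1-1/k]}(t)$ if $k$
is odd. Then $\rho_k\le k^2$ and $\int\rho_k\le k$. Put $a_k=2^{-k^2}$ and
\[
m=\rho(t)\,dt,\qquad\rho(t)=\sum_{k\ge2}a_k^{-1}\rho_k(t/a_k^2).
\]
This is a finite measure, and $\psi$ is unbounded by Lemma~\ref{l:string}(c). Let
$\tilde\rho_k(t)=a_k\rho(a_k^2t)$. In $\tilde\rho_k$ the terms with index $j<k$ have a sum
bounded by $k^32^{1-2k}$. Those with $j>k$ have total integral at most $\sum_{j>k}ja_j/a_k$.
Hence $\tilde\rho_k\to(1+t)^{-2}$ in $L^1_{\rm loc}([0,\infty))$ along even $k$, and
$\tilde\rho_k\to(1-t)^{-2}$ in $L^1_{\rm loc}([0,1))$ along odd $k$.

Since $\alpha>\frac\pi2$, there is a small $\zeta$ with $\arg\zeta=\alpha$ such that
$\kappa=(\zeta+\frac14)^{1/2}$ satisfies $0<\RRe\kappa<\frac12$. Put $z_k=\zeta/a_k^3$ and
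$f_k(t)=\varphi_{z_k}(a_k^2t)$. Then $f_k$ is the function $\varphi_\zeta$ of the string
$\tilde\rho_k\,dt$. Let $\psi_k$ belong to this string. The test function $\max(1-2t,0)$ shows
that $\psi_k(|\zeta|)$ is bounded in $k$. By \eqref{basic} and Lemma~\ref{l:string}(a), so are
$f_k'(0)$ and $\|f_k'\|_{L^2}$.

Pass to subsequences of the even and of the odd integers along which $f_k'(0)$ converges. By
continuous dependence on the coefficients, $f_k$ and $f_k'$ converge locally uniformly on
$[0,\infty)$ and on $[0,1)$, respectively. The limit $f$ solves the limiting equation and
$f(0)=1$. By Fatou's lemma $f'$ is square integrable. The two equations have the fundamental
systems $(1+t)^{1/2\pm\kappa}$ and $(1-t)^{1/2\pm\kappa}$. Therefore $f=(1+t)^{1/2-\kappa}$ in
the even case and $f=(1-t)^{1/2+\kappa}$ in the odd case. Thus
\[
\varphi_{z_k}(a_k^2t)\to(1+t)^{1/2-\kappa}\quad\text{and}\quad
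\varphi^*_{z_k}(a_k^2t)=\frac{f_k'(t)}{f_k'(0)}\to(1-t)^{\kappa-1/2}
\]
along the respective subsequences. Both limits are unbounded functions of $t$. Consequently
$\sup_{r\ge1}|\varphi_{re^{i\alpha}}(t)|$ and $\sup_{r\ge1}|\varphi^*_{re^{i\alpha}}(t)|$ are
unbounded as $t\downarrow0$. The operator $\psi(A)$ is invertible by \eqref{basic}, and the two
suprema are the norms of the bounded multiplication operators $P(t)$ and $P'(t)\psi(A)^{-1}$.
The theorem now follows from the uniform boundedness principle.
\end{proof}

\end{document}
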